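# A short proof of the half-space Liouville theorem for the σ_k-curvature with the Chern–Gauss–Bonnet boundary condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chu, Li and Li classified the conformal metrics on a half-space with constant positive $\sigma_k$-curvature and constant nonnegative boundary curvature $\mathcal B^l$, with no assumption at infinity. The core of their proof is a maximum principle at an isolated boundary singularity. We give a short, self-contained proof that needs no such principle. The behaviour at infinity is controlled by the mean value inequality on hyperplanes parallel to the boundary. The proof also removes the restriction $k\le n/2$.

## 1. Introduction

Let $n\ge3$ and $H=\{y\in\mathbb R^n: y_n\ge0\}$. For a symmetric matrix $M$, let $\sigma_j(M)$ be the $j$-th elementary symmetric function of its eigenvalues, with $\sigma_0=1$. Let $\Gamma_k=\{M:\sigma_1(M),\dots,\sigma_k(M)>0\}$. We write $M^T$ for the tangential block $(M_{ij})_{i,j<n}$. For $v\in C^2(H)$ put

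$$A[v]=e^{-2v}\Big(-\nabla^2v+\nabla v\otimes\nabla v-\tfrac12|\nabla v|^2I\Big),\qquad h=-e^{-v}\partial_nv .$$

These are the Schouten tensor and the boundary mean curvature of $e^{2v}|dy|^2$. The boundary curvature of Chang and Chen (see [3]) is

$$\mathcal B^l[v]=\sum_{s=0}^{l-1}\alpha(l,s)\,\sigma_s(A[v]^T)\,h^{2l-2s-1},\qquad \alpha(l,s)=\frac{(n-1-s)!}{(n-l)!\,(2l-2s-1)!!}.$$

**Theorem 1.** *Let $2\le l\le k\le n$ and $p,c\ge0$. Suppose that $v\in C^2(H)$ satisfies*

$$\sigma_k(A[v])=e^{-pv},\quad A[v]\in\Gamma_k\quad\text{on }H,\qquad \mathcal B^l[v]=c\quad\text{on }\partial H. \tag{1}$$

*Then $p=0$ and*

$$v(y)=\log\frac{c_{n,k}\,a}{1+a^2|y-\bar x|^2},\qquad c_{n,k}=\sqrt2\binom nk^{1/(2k)}, \tag{2}$$

*where $a>0$ and $\bar x\in\mathbb R^n$ satisfy*

$$\sum_{s=0}^{l-1}\alpha(l,s)\binom{n-1}{s}\big(-\sqrt2\,a\bar x_n\big)^{2l-2s-1}=c\binom nk^{(2l-1)/(2k)}. \tag{3}$$

### Previous results

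For the mean curvature condition ($l=1$), the classification is due to Li and Zhu [11] when $k=1$, and to A. Li and Y. Y. Li [9] for general $k$; see also [6]. Wei [12] treated $l=k\ge2$ and $p=0$, assuming that $\lim_{|y|\to\infty}(v(y)+2\log|y|)$ exists.

Chu, Li and Li [5, Theorem 1.1] removed this assumption and proved Theorem 1 for $k\le n/2$. (In [5], condition (3) is printed with $\bar x_n$ in place of $-\bar x_n$. Direct substitution gives the sign above.) To my knowledge theirs is the only proof without an assumption at infinity, and it is the one cited in the recent paper [4].

### What is new

The contribution of this paper is a simpler proof. It differs from [5] in four ways.

1. **There is no singular maximum principle.** The main work in [5] is its Proposition 3.1. This requires a Möbius normalization and two families of singular barriers, each with an analysis of interior and boundary contact. We bypass it with Lemma 2, whose proof takes a few lines. That lemma also gives the bound at infinity which [5] quotes from [9].
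2. **One barrier moves the spheres.** Lemma 4 gives interior positivity, boundary positivity, the Hopf estimate and the corner estimate together.
3. **The boundary operator is a single integral,** formula (9). This replaces the linearization and convexity lemmas of [5]. The convexity lemma fails for $k>n/2$, whereas our argument does not use $k\le n/2$.
4. **No classification result is quoted.** We do not need the calculus lemmas of [10, 11]. The classification of radial solutions, which [5] takes from [9], is proved here in one paragraph.

We do not address the local gradient estimate that is also proved in [5].

Several ideas are borrowed. The method of moving spheres follows [10, 11]. Comparing gradients at infinity through a mean value inequality is an idea of Li and Li [8] for the whole space. Wei [12] applied it on $\partial H$, where the solution is superharmonic, and computed the derivative of $\mathcal B^l$ in $h$ that underlies (9). The final passage to a ball is as in [5, 9]. The main new step is to use the hyperplanes *parallel* to $\partial H$ after an inversion, because they miss the singular point.

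## 2. Standard facts and notation

**Cones.** In any dimension $m\ge j$, the set $\Gamma_j$ is an open convex cone. It is stable under adding positive semidefinite matrices, and the gradient $D\sigma_j$ is positive definite on it [1].

Since $\partial\sigma_j/\partial M_{nn}=\sigma_{j-1}(M^T)$, it follows that $M\in\Gamma_k$ implies $M^T\in\Gamma_{k-1}$. Also, for $M,\tilde M$ in a compact subset of $\Gamma_k$, integration along the segment between them gives

$$\sigma_k(\tilde M)-\sigma_k(M)=\operatorname{tr}\big(N(\tilde M-M)\big)\quad\text{for some symmetric }N\text{ with }C^{-1}I\le N\le CI. \tag{4}$$

Here $C$ depends only on the compact set.

**Hopf's lemma.** Call $L=a^{ij}\partial_{ij}+b^i\partial_i-q$ *elliptic* on a set if $q\ge0$ and, on each compact subset, the coefficients are bounded and $(a^{ij})$ is uniformly positive definite.

Let $\Omega$ be a domain, let $L$ be elliptic on $\overline\Omega$, and let $z\in C^2(\overline\Omega)$ satisfy $z\ge0$ and $Lz\le0$. If $z$ and its normal derivative vanish at a point near which $\partial\Omega$ is flat, then $z\equiv0$ [7, Lemma 3.4 and Theorem 3.5].

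**The unknown.** Throughout, $v$ solves (1) and $w=e^{-v}>0$. Then

$$A[v]=A_w:=w\nabla^2w-\tfrac12|\nabla w|^2I,\qquad h=\partial_nw,\qquad \sigma_k(A_w)=w^p. \tag{5}$$

Let $\nabla'$ and $\Delta'$ act in the variables $y_1,\dots,y_{n-1}$. Since $k\ge2$, every positive function $u$ with $A_u\in\Gamma_k$ satisfies

$$u\,\Delta'u=\operatorname{tr}A_u^T+\tfrac{n-1}2|\nabla u|^2>0. \tag{6}$$

Thus $u$ is subharmonic along every horizontal hyperplane.

**Inversions.** For a Möbius map $\varphi$ with conformal factor $|D\varphi|$, put $w^\varphi=|D\varphi|^{-1}\,w\circ\varphi$. The chain rule gives $(w^\varphi)^\chi=w^{\varphi\circ\chi}$. For the inversion in the sphere $\partial B_\lambda(x)$, write $y=x+r\theta$ with $|\theta|=1$. The transform is then

$$w_{x,\lambda}(y)=\frac{r^2}{\lambda^2}\,w(y^*),\qquad y^*=x+\frac{\lambda^2}r\theta .$$

Let $O=I-2\theta\otimes\theta$. Evaluating $w$ and its derivatives at $y^*$, we have

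$$\nabla w_{x,\lambda}(y)=O\nabla w+\frac{2rw}{\lambda^2}\theta,\qquad \nabla^2w_{x,\lambda}(y)=\frac{\lambda^2}{r^2}\,O\,\nabla^2w\,O+2\Big(\frac w{\lambda^2}-\frac{\theta\cdot\nabla w}r\Big)I.$$

This gives the familiar invariance

$$A_{w_{x,\lambda}}(y)=O\,A_w(y^*)\,O. \tag{7}$$

Now let $x\in\partial H$. On $H\setminus\{x\}$ we obtain

$$A_{w_{x,\lambda}}\in\Gamma_k,\qquad \sigma_k(A_{w_{x,\lambda}})=(\lambda/r)^{2p}\,w_{x,\lambda}^p. \tag{8}$$

For $y\in\partial H\setminus\{x\}$ we have $Oe_n=e_n$ and $\partial_nw_{x,\lambda}(y)=\partial_nw(y^*)$. So $w_{x,\lambda}$ satisfies the same boundary condition as $w$.

## 3. The behaviour at infinity

Let $m_R(f)$ be the mean of $f$ over the sphere $\{y\in\partial H:|y|=R\}$, and put

$$\beta=\limsup_{y\in H,\ |y|\to\infty}\frac{w(y)}{|y|^2}\in[0,\infty].$$

Although $\beta$ is defined using the whole half-space, it is controlled by boundary values.

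**Lemma 2.** *For every $R>0$ we have $\beta R^2\le m_R(w)$. In particular, $\beta<\infty$.*

*Proof.* Let $u=w_{0,1}$, so that $u(y/|y|^2)=w(y)/|y|^2$. By continuity, there are points $\xi^j\to0$ with $\xi^j_n>0$ and $u(\xi^j)\to\beta$. The horizontal hyperplane through $\xi^j$ misses the origin, so $u$ is subharmonic on all of it by (6) and (8). Hence

$$u(\xi^j)\le m_{1/R}\big(u(\xi^j+\cdot)\big).$$

As $j\to\infty$, the right side tends to $m_{1/R}(u)=R^{-2}m_R(w)$. ∎

## 4. Moving spheres

In Lemmas 3 and 4, fix $x\in\partial H$ and $\lambda>0$, and write

$$r=|y-x|,\qquad \Sigma=\{y\in H:r\ge\lambda\},\qquad z=w_{x,\lambda}-w.$$

Note that $z=0$ where $r=\lambda$.

**Lemma 3.** *If $z\ge0$ on $\Sigma$, then*

$$Lz\le0\quad\text{on }\Sigma,\qquad \partial_nz+L'z\le0\quad\text{on }\Sigma\cap\partial H.$$

*Here $L$ is elliptic on $\Sigma$, and $L'$ is either zero or an elliptic operator on $\Sigma\cap\partial H$ in the variables $y_1,\dots,y_{n-1}$.*

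*Proof.* Write $\tilde w=w_{x,\lambda}$. By (5),

$$A_{\tilde w}-A_w=w\nabla^2z-\tfrac12\big(\nabla(\tilde w+w)\cdot\nabla z\big)I+z\nabla^2\tilde w .$$

By (8) and $p\ge0$, we have $\sigma_k(A_{\tilde w})-\sigma_k(A_w)\le\tilde w^p-w^p$ on $\Sigma$. The right side is a locally bounded multiple of $z$, so (4) gives $Lz\le0$. Since $z\ge0$, we may replace the coefficient $q$ by $|q|$, which makes $L$ elliptic in our sense.

On the boundary put $S_w=w\nabla'^2w-\frac12|\nabla'w|^2I$. This matrix involves only tangential derivatives, and $A_w^T=S_w-\frac12h^2I$. We claim that

$$\mathcal B^l[v]=G(S_w,h),\qquad G(S,h):=\int_0^h\sigma_{l-1}\big(S-\tfrac12t^2I\big)\,dt. \tag{9}$$

To see this, expand

$$\sigma_{l-1}(A_w^T+\tau I)=\sum_{s=0}^{l-1}\binom{n-1-s}{l-1-s}\sigma_s(A_w^T)\,\tau^{l-1-s},\qquad\tau=\tfrac12(h^2-t^2),$$

and use $\int_0^h\tau^j\,dt=j!\,h^{2j+1}/(2j+1)!!$.

The set $\mathcal D=\{(S,h):S-\frac12h^2I\in\Gamma_{l-1}\}$ is convex, by the properties of $\Gamma_{l-1}$ and the convexity of $h^2$. It contains $(S_w,\partial_nw)$ and $(S_{\tilde w},\partial_n\tilde w)$, and $G=c$ at both points. For $(S,h)\in\mathcal D$ and $|t|\le|h|$ we have $S-\frac12t^2I\in\Gamma_{l-1}$. Hence, on $\mathcal D$:

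- $G$ has the sign of $h$;
- $\partial_hG>0$;
- $\partial_SG$ is positive definite when $h>0$.

If $c=0$, then $\partial_nw=\partial_n\tilde w=0$, and we take $L'=0$.

If $c>0$, the segment between the two points lies in $\mathcal D\cap\{h>0\}$. Integrate $dG$ along it and divide by the average of $\partial_hG$. This gives

$$\partial_nz+\operatorname{tr}\big(N'(S_{\tilde w}-S_w)\big)=0,$$

where $N'$ is positive definite and continuous in $y$. The difference $S_{\tilde w}-S_w$ is given by the formula for $A_{\tilde w}-A_w$, with $\nabla'$ in place of $\nabla$. Replacing $q$ by $|q|$ as before yields $L'$. ∎

**Lemma 4.** *Suppose that $z\ge0$ on $\Sigma$, and that $z>0$ on $H\cap\{r=R\}$ for some $R>\lambda$. Then $z\ge\varepsilon(r-\lambda)$ on $\Sigma_R:=\Sigma\cap\{r\le R\}$ for some $\varepsilon>0$.*

*Proof.* Let $\psi=e^{Kr}-e^{K\lambda}$ with $K\ge1$. On $\Sigma_R$ we have $\nabla^2\psi=e^{Kr}(K^2\theta\otimes\theta+O(K))$, while $\psi$ and $\nabla\psi$ are $O(Ke^{Kr})$. On $\partial H$ the vector $\theta$ is tangential and $\partial_n\psi=0$. So we can fix $K$ large enough that $L\psi>0$ on $\Sigma_R$ and $L'\psi\ge0$ on $\Sigma_R\cap\partial H$.

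Choose $\varepsilon>0$ so that $\zeta=z-\varepsilon\psi\ge0$ where $r=R$. Then $\zeta=0$ where $r=\lambda$, and

$$L\zeta<0\quad\text{on }\Sigma_R,\qquad \partial_n\zeta+L'\zeta\le0\quad\text{on }\Sigma_R\cap\partial H.$$

Suppose that $\zeta$ has a negative minimum over $\Sigma_R$, at a point $y_0$. Then $\lambda<|y_0-x|<R$. If $y_0\in\partial H$, minimality gives $L'\zeta(y_0)\ge0$ and $\partial_n\zeta(y_0)\ge0$, so $\partial_n\zeta(y_0)=0$. Thus $\nabla\zeta(y_0)=0$, whether or not $y_0\in\partial H$.

Taylor's formula now shows that the quadratic form $\nabla^2\zeta(y_0)$ is nonnegative on a half-space of directions, hence on all directions. So $L\zeta(y_0)\ge0$, a contradiction. Therefore $z\ge\varepsilon\psi\ge\varepsilon(r-\lambda)$. ∎

**Proposition 5.** *If $x\in\partial H$, $\lambda>0$ and $\beta\lambda^2\le w(x)$, then $w\le w_{x,\lambda}$ on $H\setminus B_\lambda(x)$.*

*Proof.* Horizontal translations do not change $\beta$, so assume $x=0$. Put $z_\lambda=w_{0,\lambda}-w$ and $\phi_\theta(r)=w(r\theta)/r$. Then

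$$z_\lambda(r\theta)=r\big(\phi_\theta(\lambda^2/r)-\phi_\theta(r)\big). \tag{10}$$

Let $J$ be the interval $\{\lambda>0:\beta\lambda^2<w(0)\}$. Let $\Lambda$ be the set of $\lambda\in J$ such that $z_\lambda\ge0$ for $r\ge\lambda$. By continuity, $\Lambda$ is closed in $J$, and it suffices to prove that $\Lambda=J$.

*$\Lambda$ is nonempty.* Since $w(0)>0$ and $w\in C^1$, there is $\delta>0$ such that every $\phi_\theta$ decreases on $(0,\delta]$. Let $\lambda<\delta$. By (10), $z_\lambda\ge0$ for $\lambda\le r\le\delta$. For $r\ge\delta$, Lemma 2 gives $w\le Cr^2$, whereas $w_{0,\lambda}\ge\lambda^{-2}r^2\min_{H\cap\overline{B_\delta}}w$. So all small $\lambda$ belong to $\Lambda$.

*$\Lambda$ is open.* Let $\lambda\in\Lambda$. As $\mu\to\lambda$ and $|y|\to\infty$,

$$w_{0,\mu}(y)/|y|^2\longrightarrow w(0)/\lambda^2>\beta .$$

Hence there is $R>\lambda$ such that $z_\mu>0$ for $r\ge R$ and all $\mu$ near $\lambda$. Next, the quotient

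$$\frac{z_\mu(r\theta)}{r-\mu}=\int_0^1\theta\cdot\nabla z_\mu\big((\mu+t(r-\mu))\theta\big)\,dt$$

is continuous in $(\mu,r,\theta)$, including at $r=\mu$. By Lemma 4, it is at least $\varepsilon$ when $\mu=\lambda\le r\le R$. By compactness, it is positive for $\mu\le r\le R$ when $\mu$ is near $\lambda$. Such $\mu$ therefore belong to $\Lambda$. ∎

## 5. Proof of Theorem 1

**Step 1: $\beta>0$.** Suppose that $\beta=0$. Then Proposition 5 holds for every $\lambda$. By (10), $w(y)/|y-x|$ is nonincreasing along every ray in $H$ from every $x\in\partial H$.

Given distinct $y,y'\in\partial H$, take $x=y-t(y'-y)$ with $t>0$. We get $w(y')\le\frac{t+1}{t}w(y)$. Letting $t\to\infty$ and exchanging $y$ and $y'$ shows that $w$ is constant on $\partial H$. This contradicts (6).

From now on, put $\lambda(x)=\sqrt{w(x)/\beta}$ for $x\in\partial H$.

**Step 2: the boundary values of $w$.** Let $g(y)=w(y)-\beta|y|^2$ on $\partial H$. Fix $x\in\partial H$. Apply Proposition 5 with $\lambda=\lambda(x)$, and expand $w(y^*)$ about $x$ by Taylor's formula. As $y\to\infty$ in $\partial H$, this gives

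$$w(y)\le w_{x,\lambda(x)}(y)=\beta|y-x|^2+\nabla'w(x)\cdot(y-x)+O(1).$$

Equivalently, $g(y)\le\nabla'g(x)\cdot y+O(1)$.

Let $b_1,b_2$ be any two values of $\nabla'g$. Taking the smaller of the two resulting bounds, we have, for large $|y|$,

$$g(y)\le\tfrac12(b_1+b_2)\cdot y-\tfrac12|(b_1-b_2)\cdot y|+C.$$

Average over $|y|=R$ and use Lemma 2:

$$0\le m_R(g)\le C-\tfrac12R\,|b_1-b_2|\,m_1(|y_1|).$$

Letting $R\to\infty$ gives $b_1=b_2$. Thus $g$ is affine. Since $w>0$, after a horizontal translation there is $d>0$ such that

$$w(x)=\beta(|x|^2+d^2),\qquad\lambda(x)^2=|x|^2+d^2\qquad(x\in\partial H). \tag{11}$$

**Step 3: symmetry, and $p=0$.** Fix $x\in\partial H$, and let $\lambda=\lambda(x)$ and $z=w_{x,\lambda}-w$. By Proposition 5, $z\ge0$ on $\Sigma$. For a horizontal unit vector $\theta$, (11) gives

$$\frac{w(x+r\theta)}r=\beta\Big(r+\frac{\lambda^2}r+2x\cdot\theta\Big).$$

This is unchanged under $r\mapsto\lambda^2/r$, so $z=0$ on $\Sigma\cap\partial H$.

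At points of $\partial H$ with $r>\lambda$, Lemma 3 then gives $\partial_nz\le0$, while $z\ge0$ gives $\partial_nz\ge0$. By Hopf's lemma, $z\equiv0$ on $\Sigma$. Since the inversion is an involution,

$$w_{x,\lambda(x)}=w\quad\text{on }H\setminus\{x\},\qquad\text{for every }x\in\partial H. \tag{12}$$

Comparing (5) with (8) gives $(\lambda/r)^{2p}\equiv1$. Hence $p=0$.

**Step 4: passage to a ball.** Let $P=-de_n$ and $Q=de_n$, and let $\Phi$ be the inversion in $\partial B_{2d}(P)$. It fixes $Q$ and maps the open half-space onto $B_{2d}(Q)$. By (7), the function $W=w^\Phi$ satisfies $A_W\in\Gamma_k$ and $\sigma_k(A_W)=1$ in this ball.

By (11), each sphere $\partial B_{\lambda(x)}(x)$ passes through $P$ and $Q$. So $\Phi$ maps it to the hyperplane through $Q$ normal to $x-P$, and conjugates the inversion in that sphere to the reflection in that hyperplane. By (12), $W$ is invariant under all these reflections. The normals $\pm(x-P)/|x-P|$ are dense in the unit sphere, so $W$ is radial about $Q$.

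**Step 5: radial solutions.** Write $W=W(r)$, where $r$ is now the distance to $Q$, and use dots for $r$-derivatives. At $Q+re_1$ we have $A_W=\operatorname{diag}(\nu,\mu,\dots,\mu)$, where

$$\nu=W\ddot W-\tfrac12\dot W^2,\qquad\mu=\frac{W\dot W}r-\tfrac12\dot W^2.$$

Differentiating $\mu$ gives

$$\dot\mu=(\nu-\mu)\Big(\frac1r-\frac{\dot W}W\Big).$$

By symmetry, $A_W(Q)=\mu_0I$ for some $\mu_0$. Fix $r_1<2d$. For $0<r\le r_1$, apply (4) to $A_W(Q+re_1)$ and $A_W(Q)$. This gives

$$N_{11}(\nu-\mu)+(\operatorname{tr}N)(\mu-\mu_0)=0.$$

So $\nu-\mu=-\kappa(r)(\mu-\mu_0)$ with $0<\kappa(r)\le C$. Therefore $E=(\mu-\mu_0)^2$ satisfies

$$\dot E=-2\kappa\Big(\frac1r-\frac{\dot W}W\Big)E\le C'E\quad\text{on }(0,r_1],\qquad E(0+)=0.$$

Hence $E\equiv0$, and so $\nu\equiv\mu$. This says that $\ddot W=\dot W/r$. Since $r_1$ was arbitrary, $W=a_0+a_1r^2$ on the whole ball, for some constants $a_0,a_1$.

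**Step 6: the constants.** The transform $u\mapsto u^\Phi$ preserves the span of $1,y_1,\dots,y_n,|y|^2$, as is immediate in coordinates centred at $P$. So $w=W^\Phi$ lies in this span. By (11),

$$w=\beta|y-\bar x|^2+\gamma$$

for some $\bar x\in\mathbb R^n$ and $\gamma\in\mathbb R$. Then $A_w=2\beta\gamma I$, and (1) gives $\gamma>0$ and $2\beta\gamma=\binom nk^{-1/k}$. With $a=\sqrt{\beta/\gamma}$, this is (2). On $\partial H$ we have

$$A_w^T=\binom nk^{-1/k}I,\qquad h=-2\beta\bar x_n=-\sqrt2\,a\bar x_n\binom nk^{-1/(2k)}.$$

Substituting into $\mathcal B^l[v]=c$ gives (3). ∎

**Remark (general operators).** The proof also gives the extension in [5, Remark 1.1]. There $\sigma_k$ is replaced by a symmetric, locally Lipschitz function $f$ of the eigenvalues, whose partial derivatives have a positive lower bound almost everywhere on each compact subset of $\Gamma_k$.

Before Step 6, we used only the orthogonal invariance of the interior operator and property (4). The radial mollifications of $f$ satisfy (4) with constants that are uniform on each compact set. Passing to the limit shows that $f$ satisfies (4) too. The conclusion is again that $p=0$ and $e^{-v}=\beta|y-\bar x|^2+\gamma$ with $\beta,\gamma>0$, now with $f(2\beta\gamma,\dots,2\beta\gamma)=1$.

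## References

1. L. Caffarelli, L. Nirenberg and J. Spruck, *The Dirichlet problem for nonlinear second order elliptic equations, III: Functions of the eigenvalues of the Hessian*, Acta Math. 155 (1985), 261–301. The cone properties go back to [2].
2. L. Gårding, *An inequality for hyperbolic polynomials*, J. Math. Mech. 8 (1959), 957–965.
3. S.-Y. S. Chen, *Conformal deformation on manifolds with boundary*, Geom. Funct. Anal. 19 (2009), 1029–1064.
4. X. Chen and W. Wei, *Obata theorem of $\sigma_k$-flat and constant associated $k$th boundary curvature equation*, arXiv:2609.34835.
5. B. Z. Chu, Y. Y. Li and Z. Li, *Liouville theorem with boundary conditions from Chern–Gauss–Bonnet formula*, arXiv:2410.16384.
6. B. Z. Chu, Y. Y. Li and Z. Li, *On the fully nonlinear Yamabe problem with constant boundary mean curvature. I*, arXiv:2410.09683.
7. D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
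8. A. Li and Y. Y. Li, *On some conformally invariant fully nonlinear equations, II. Liouville, Harnack and Yamabe*, Acta Math. 195 (2005), 117–154. See also arXiv:math/0301239.
9. A. Li and Y. Y. Li, *A fully nonlinear version of the Yamabe problem on manifolds with boundary*, J. Eur. Math. Soc. 8 (2006), 295–316.
10. Y. Y. Li and L. Zhang, *Liouville-type theorems and Harnack-type inequalities for semilinear elliptic equations*, J. Anal. Math. 90 (2003), 27–87.
11. Y. Y. Li and M. Zhu, *Uniqueness theorems through the method of moving spheres*, Duke Math. J. 80 (1995), 383–417.
12. W. Wei, *Liouville theorem for $k$-curvature equation in half space with fully nonlinear boundary condition*, Adv. Calc. Var. (2026), doi:10.1515/acv-2025-0049; arXiv:2403.19268.
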